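\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[hmargin=1in,vmargin=.75in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BA}{\boldsymbol{A}}
\newcommand{\BB}{\boldsymbol{B}}
\newcommand{\BC}{\boldsymbol{C}}
\newcommand{\BE}{\boldsymbol{E}}
\newcommand{\BG}{\boldsymbol{G}}
\newcommand{\BH}{\boldsymbol{H}}
\newcommand{\BJ}{\boldsymbol{J}}
\newcommand{\BP}{\boldsymbol{P}}
\newcommand{\BQ}{\boldsymbol{Q}}
\newcommand{\BR}{\boldsymbol{R}}
\newcommand{\BS}{\boldsymbol{S}}
\newcommand{\BT}{\boldsymbol{T}}
\newcommand{\BU}{\boldsymbol{U}}
\newcommand{\BV}{\boldsymbol{V}}
\newcommand{\BW}{\boldsymbol{W}}
\newcommand{\BX}{\boldsymbol{X}}
\newcommand{\BY}{\boldsymbol{Y}}
\newcommand{\BDelta}{\boldsymbol{\Delta}}
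\newcommand{\I}{\boldsymbol{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{\bf Orthogonal Group Synchronization on Networks: \\ Convex and Low-Rank Relaxations Fail \\ at Arbitrarily Small Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal group synchronization is usually solved by relaxing the least squares problem to a semidefinite program (SDP) or to its Burer-Monteiro factorization. These relaxations are tight when the noise is weak, and on well-connected networks they remain accurate after tightness is lost. We show that on general networks they can lose all correlation with the truth. For every $d\geq 1$ we give a sequence of networks with bounded effective resistances on which, at every sufficiently small fixed level $\sigma>0$ of independent Gaussian noise, least squares over $O(d)$ is consistent and the SDP solution is asymptotically orthogonal to the truth. The same holds for the global maximizers of the Burer-Monteiro factorization at every rank $p\geq 2d$. On suitable networks with $n$ nodes the failure occurs already at $\sigma = 20/\sqrt{\log n}$, which is the optimal order for $d=1$. There the SDP solution is close to a matrix of rank $d$ in which half of the group elements have the wrong sign. We also obtain failure on three-dimensional periodic networks of bounded degree. The cause is that rare frustrated cycles bend into the extra dimensions of the relaxation, align with each other, and twist the solution into a helix.
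\end{abstract}

\section{Introduction}

In orthogonal group synchronization one estimates matrices $\BG_1,\cdots,\BG_n\in O(d)$ from noisy ratios
\[
\BA_{ij} = \BG_i\BG_j^{\top} + \sigma\BW_{ij}, \quad \{i,j\}\in{\cal E},
\]
measured along the edges of a network. The case $d=1$ is the recovery of binary labels~\cite{ABBS14}. The cases $d=2,3$ arise in angular synchronization~\cite{S11} and in robotics~\cite{RCBL19}.

Least squares estimation over $O(d)$ is NP-hard in general. The standard remedy is to give the unknowns more room: each $d\times d$ orthogonal matrix is replaced by a $d\times p$ matrix with orthonormal rows. A moderate $p>d$ gives the Burer-Monteiro approach~\cite{BM03}, and an unrestricted $p$ gives the SDP relaxation. The extra dimensions remove spurious local optima. As long as the relaxation is \emph{tight}, i.e., its solution has rank $d$, they cost nothing.

Tightness is fragile, however. On a large sparse network with a fixed noise level, a few unlucky measurements are enough to destroy it. This leads to two questions.
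\begin{itemize}
\item For the statistical value of the relaxation,
\begin{center}
\emph{If least squares recovers the signal and the noise is small, does the SDP recover it too?}
\end{center}
One expects that a few bad measurements cause only a few local errors.
\item For the interpretation of a computed solution,
\begin{center}
\emph{If the SDP solution is nearly of rank $d$, is it near the least squares estimator?}
\end{center}
For a solution of rank exactly $d$ this is automatic.
\end{itemize}
We answer both questions in the negative, for every $d$ and under the usual Gaussian noise.

\subsection{Related works and our contribution}

Most of the theory concerns the complete graph. Tightness for angular synchronization was studied in~\cite{BBS17} and proved for $\sigma\lesssim\sqrt{n/\log n}$ in~\cite{ZB18}. Ling~\cite{L20} gave deterministic conditions for tightness and for a benign Burer-Monteiro landscape over $O(d)$, following the work~\cite{BBV16} on $d=1$. These conditions were improved in~\cite{L22,MB24,L26}.

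Beyond the tight regime, the SDP has performed well in the models studied so far. It attains the optimal error exponent for $d=1$~\cite{FC20} and the exact minimax risk for phases on Erd\H{o}s-R\'enyi graphs~\cite{GZ22}. At constant signal-to-noise ratio it is predicted to be close to Bayes optimal~\cite{JMR16}, and Burer-Monteiro local maxima of large constant rank are correlated with the signal~\cite{MMMO17}. On a general network, McRae and Boumal~\cite{MB24} bound the error of the SDP by the ratio of the noise to the spectral gap of the graph Laplacian.

The spectral gap is not the statistical obstruction. The Cram\'er-Rao bound is governed by the effective resistances of the network~\cite{BSAB14}. On the three-dimensional grid, whose gap vanishes and whose resistances are bounded, recovery is possible at a fixed noise level by averaging over paths~\cite{AMMSS18,GS22}. We are not aware of an earlier result that decides whether the SDP succeeds at small fixed noise on all networks of bounded resistance.

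Our contribution is to show that it does not. Table~\ref{tab:main} summarizes the three theorems. The first two separate the relaxations from the estimator that they relax, on instances which a simple averaging algorithm solves. So the failure is due neither to a lack of information nor to computational hardness.

\begin{table}[h!]
\centering
\begin{tabular}{c|c|c|c}
\hline
Theorem & Network & Noise & SDP and rank $p\geq 2d$ \\
\hline
\ref{thm:zero} & one sequence for all $\sigma$ & any fixed $\sigma\leq\sigma_d$ & orthogonal to the truth \\
\hline
\ref{thm:wrong} & $n$ nodes, adapted to $\sigma$ & $20/\sqrt{\log n}\leq\sigma\leq\sigma_d$ & almost rank $d$, half the signs wrong \\
\hline
\ref{thm:3d} & periodic, bounded degree & any fixed $\sigma\leq\sigma_d$ & arbitrarily small correlation \\
\hline
\end{tabular}
\caption{Failure of the relaxations at small noise}
\label{tab:main}
\end{table}

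Several ideas behind the construction have precedents. The relaxation gap of a frustrated cycle is classical~\cite{DP93}. In magnetism, a frustrating bond is known to cant the nearby spins~\cite{V79}, and Scaramucci et al.~\cite{S18} argued by approximate and numerical methods that dilute bonds of this kind can align and produce a spiral. That is the closest mechanism we know. Our certificate for the helix is of the kind used for chains with competing first and second neighbor couplings~\cite{LK60}. Bias caused by optimizing over many nuisance parameters goes back to Neyman and Scott~\cite{NS48}, although here the unrelaxed estimator is consistent. A gap between the population versions of a discrete problem and its SDP also appears in recent work on multireference alignment~\cite{MRA26}, where it obstructs tightness.

\subsection{Organization of this paper}
Section~\ref{s:prelim} sets up the model, the relaxations and the networks. Section~\ref{s:main} states the theorems. Section~\ref{s:example} explains the mechanism in a solvable case, and Section~\ref{s:proof} contains the proofs.

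\subsection{Notation}
The operator, Frobenius and nuclear norms are $\|\cdot\|_{\op}$, $\|\cdot\|_F$ and $\|\cdot\|_*$, and $\lag\BX,\BY\rag=\Tr(\BX\BY^{\top})$. The $d\times d$ identity is $\I$, and $\St(d,p)=\{\BS\in\RR^{d\times p}:\BS\BS^{\top}=\I\}$. A block symbol without its index, such as $\BG$ or $\BS$, also denotes the $n$ blocks stacked vertically. For a concave function $\phi$, the set of its supergradients at $t$ is $\partial\phi(t)$. The constants $C_d$ depend only on $d$ and may change from line to line. The constant $\sigma_d>0$ depends only on $d$ and is decreased finitely many times in the proofs.

\section{Preliminaries}\label{s:prelim}

\subsection{The model of group synchronization}
The network is a simple connected graph with $n$ nodes and edge set ${\cal E}$. For each edge we observe
\[
\BA_{ij}=\BG_i\BG_j^{\top}+\sigma\BW_{ij}, \qquad \BA_{ji}=\BA_{ij}^{\top},
\]
where the $\BW_{ij}$ are independent $d\times d$ matrices of i.i.d.\ standard Gaussians. The least squares estimator $\widehat{\BG}$, which is also the maximum likelihood estimator, is any solution to
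\begin{equation}\label{def:P}
\max_{\BR_i\in O(d)}\ \sum_{\{i,j\}\in{\cal E}}\lag\BA_{ij},\BR_i\BR_j^{\top}\rag. \tag{P}
\end{equation}
We write $R_{\max}$ for the largest effective resistance between two nodes when every edge is a unit resistor.

\subsection{Convex relaxation and low-rank optimization}
The two relaxations of~\eqref{def:P} are
\begin{equation}\label{def:SDP}
\max_{\BX\succeq 0,\ \BX_{ii}=\I}\ \sum_{\{i,j\}\in{\cal E}}\lag\BA_{ij},\BX_{ij}\rag \tag{SDP}
\end{equation}
and, for an integer $p>d$,
\begin{equation}\label{def:BM}
\max_{\BS_i\in\St(d,p)}\ \sum_{\{i,j\}\in{\cal E}}\lag\BA_{ij},\BS_i\BS_j^{\top}\rag. \tag{BM}
\end{equation}
A \emph{relaxed solution} is a matrix $\widehat{\BX}=\BS\BS^{\top}$ where $\BS$ is a global maximizer of~\eqref{def:BM} for some $p\geq 2d$. Taking $p=nd$ shows that every solution to~\eqref{def:SDP} is a relaxed solution.

\subsection{The networks}\label{s:net}
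A \emph{bundle} between two nodes is a family of paths of equal length joining them, whose inner nodes belong to no other path. Fix integers $K,M\geq1$. A \emph{cell} on three nodes $(u,v,w)$, called \emph{anchors}, consists of three new bundles:
\begin{itemize}
\item $K$ paths of length two between $u$ and $v$;
\item $K$ paths of length two between $v$ and $w$;
\item $M$ paths of length three between $u$ and $w$.
\end{itemize}
The \emph{chain} with parameters $(L,K,M)$ has anchors $0,1,\cdots,L$ and one cell on each triple $(k-1,k,k+1)$. Its number of nodes is
\[
n_0=L+1+2(L-1)(K+M).
\]
One may think of the anchors as the key frames of a video, linked through many short tracks. To \emph{attach a clique} of size $N$ at an anchor means to add $N-1$ nodes that form a complete graph with it. The cliques only serve to make most nodes accurately estimable relative to an anchor.

In a chain with cliques, every node is an anchor or is adjacent to one, and consecutive anchors are at resistance at most $2/K$. Hence $R_{\max}\leq 3$ whenever $K\geq 2L$.

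\section{Main theorem}\label{s:main}

All statements hold for every $d\geq1$ and every choice of $\BG_1,\cdots,\BG_n$. For scale, note that $\|\BG\BG^{\top}\|_F=n\sqrt d$.

\subsection{Failure at every small noise level}
Let ${\cal G}_L$ be the chain with $K=M=L^5$, with a clique of size $L^6$ attached at every anchor. This network does not depend on $\sigma$ or $d$, and it has $R_{\max}\leq3$.

\begin{theorem}[The relaxations tolerate no fixed noise level]\label{thm:zero}
Fix $0<\sigma\leq\sigma_d$. On ${\cal G}_L$, with probability tending to one as $L\to\infty$:
\begin{enumerate}[(a)]
\item every least squares estimator satisfies $\|\widehat{\BG}\widehat{\BG}^{\top}-\BG\BG^{\top}\|_F=o(n)$;
\item every relaxed solution satisfies $\lag\widehat{\BX},\BG\BG^{\top}\rag=o(n^2)$.
\end{enumerate}
\end{theorem}

Without noise the relaxations return $\BG\BG^{\top}$. On these networks their limiting correlation with the truth therefore drops from the maximum to zero as soon as $\sigma$ is positive.

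\subsection{A wrong solution of almost rank $d$}
The next theorem is nonasymptotic, and it allows the noise to vanish as the network grows.

\begin{theorem}[The relaxations recover a false signal]\label{thm:wrong}
Suppose $n\geq2$ and
\[
\frac{20}{\sqrt{\log n}}\leq\sigma\leq\sigma_d.
\]
There are a network with $n$ nodes and $R_{\max}\leq3$, and signs $s_i\in\{\pm1\}$ with $|\sum_i s_i|\leq1$, depending only on $(n,d,\sigma)$, with the following property. Put $\widetilde{\BG}_i=s_i\BG_i$. With probability at least $1-3/n$:
\begin{enumerate}[(a)]
\item every least squares estimator satisfies $\|\widehat{\BG}\widehat{\BG}^{\top}-\BG\BG^{\top}\|_F\leq n^{0.95}$;
\item every relaxed solution satisfies $\|\widehat{\BX}-\widetilde{\BG}\widetilde{\BG}^{\top}\|_F\leq n^{0.95}$.
\end{enumerate}
\end{theorem}

Here the SDP solution has $d$ eigenvalues close to $n$, and all others are $o(n)$. It looks like the output of a nearly tight relaxation. Yet its leading eigenspace is asymptotically orthogonal to the truth, and the two halves of the network are joined with the wrong sign.

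For $d=1$ the order $1/\sqrt{\log n}$ is optimal. If $\sigma\leq1/\sqrt{6\log n}$, then with probability at least $1-1/n$ every measurement has the correct sign, and the SDP returns $\BG\BG^{\top}$ on any connected network. The theorem can also be compared with the complete graph, where $R_{\max}=2/n$. There the tightness conditions of~\cite{ZB18,L22} read $\sigma^2R_{\max}\log n\leq c_d$. On a general network, a large constant in place of $c_d$ already allows the SDP to lose the signal entirely.

\begin{remark}
These instances are easy. Averaging $\BA_{ku}\BA_{u,k+1}$ over the midpoints $u$ of a bundle estimates $\BG_k\BG_{k+1}^{\top}$ with mean square error at most $C_d\sigma^2/K$. Multiplying these estimates along the chain, and averaging in the same way inside each clique, gives a consistent estimator.
\end{remark}

\subsection{Networks of bounded degree}
Let the anchors be the points of $\Lambda=\{0,\cdots,m\}^3$, with $m\geq2$. Put a cell with $K=M$ on every triple of consecutive anchors along a coordinate direction. This is a box in a periodic network whose degrees are at most $18M$.

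\begin{theorem}[Failure in three dimensions]\label{thm:3d}
For $0<\sigma\leq\sigma_d$ there is a constant $C_{d,\sigma}$ such that, for all $m,M\geq2$,
\[
\E\ \sup_{\widehat{\BX}}\ \frac{1}{|\Lambda|^2}\sum_{x,y\in\Lambda}\lag\widehat{\BX}_{xy},\BG_x\BG_y^{\top}\rag\leq C_{d,\sigma}\left(\sqrt{\frac{\log M}{M}}+\frac1{m^2}\right),
\]
where the supremum is over all relaxed solutions.
\end{theorem}

A large fixed $M$ thus makes the correlation arbitrarily small in all large boxes. At the same time, a large $M$ provides an accurate measurement on each edge of the grid $\Lambda$, which is the regime where recovery is possible by~\cite{AMMSS18}. Taking more measurements helps that estimator and ruins the SDP.

\begin{remark}
Our results have the following limits. The networks are built for the purpose, and we do not decide whether the SDP succeeds on the plain cubic lattice. The sizes needed are exponential in $1/\sigma^2$. We treat global maximizers of~\eqref{def:BM} with $p\geq2d$, and we prove nothing about $d<p<2d$ or about other local maximizers.
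\end{remark}

\section{An exactly solvable example}\label{s:example}

This section is an illustration and is not used in the proofs. Take $d=1$ and $\BG_i=1$, and replace the Gaussian noise by independent sign flips of probability $\epsilon$. A path of length $\ell\geq2$ then has a negative product of signs with probability $r=(1-(1-2\epsilon)^{\ell})/2\approx\ell\epsilon$.

Fix the ends of the path and optimize over its inner nodes. In~\eqref{def:P} the value is $\ell$ or $\ell-2$, and on average it favors equal signs at the ends. In the relaxation the ends are unit vectors at an angle $\theta$, and the inner nodes lie equally spaced, up to sign, on a great circle. The mean value is
\[
(1-r)\,\ell\cos\frac{\theta}{\ell}+r\,\ell\cos\frac{\pi-\theta}{\ell}.
\]
A typical path loses an amount of order $\theta^2$ when its ends separate. A frustrated path gains an amount of order $\theta$, because it has already bent into an extra dimension and pushes its ends apart. The direction of bending is free, so all frustrated paths of a bundle can push in the same direction. A large bundle therefore prefers the nonzero angle
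\[
\theta_{\ell}\approx\ell^2\epsilon\sin(\pi/\ell),
\]
and this bias does not decrease with the number of paths.

The bias is small, but it can accumulate. For instance, $\theta_2\approx4\epsilon$ while $\theta_4\approx11.3\epsilon>2\theta_2$. Join neighboring anchors by paths of length two and second neighbors by paths of length four. Second neighbors then want to be further apart than the triangle inequality allows. The best compromise places each three consecutive anchors on a great circle, so the solution rotates at a constant rate along the chain. Under Gaussian noise the same happens with paths of length three.

\section{Proofs}\label{s:proof}

\subsection{The roadmap of the proof}

Replacing $\BS_i$ by $\BG_i^{\top}\BS_i$ and $\BW_{ij}$ by $\BG_i^{\top}\BW_{ij}\BG_j$ preserves the law of the noise. We may therefore assume $\BG_i=\I$ for all $i$. We regard~\eqref{def:P} as the case $p=d$ of~\eqref{def:BM}. The proof has four steps.
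\begin{enumerate}[(a)]
\item We eliminate the inner nodes of each path. For $p\geq2d$ the resulting function is concave, and symmetry reduces it to a scalar function (Lemmas~\ref{lem:path} and~\ref{lem:dev}).
\item At a suitable small angle, paths of length two attract and paths of length three repel (Proposition~\ref{prop:slopes}).
\item When these forces balance, every relaxed solution nearly satisfies the recurrence of a helix (Proposition~\ref{prop:helix}).
\item For $p=d$ both kinds of paths attract (Proposition~\ref{prop:ls}). For every $p$ the cliques follow their anchors (Lemma~\ref{lem:clique}).
\end{enumerate}

Let $\ell\in\{2,3\}$, and let $\BY_s=\I+\sigma\BW_s$, $1\leq s\leq\ell$, be the measurements along a path. For $\BS,\BS'\in\St(d,p)$, the value of the path is
\begin{equation}\label{def:psi}
\psi^p_{\ell}(\BS,\BS')=\max\left\{\sum_{s=1}^{\ell}\lag\BY_s,\BT_{s-1}\BT_s^{\top}\rag:\ \BT_s\in\St(d,p),\ \BT_0=\BS,\ \BT_{\ell}=\BS'\right\}.
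\end{equation}

\begin{lemma}[Reduction to a scalar function]\label{lem:path}
For $p\geq2d$ we have $\psi^p_{\ell}(\BS,\BS')=\psi_{\ell}(\BS\BS'^{\top})$, where the random function $\psi_{\ell}$ does not depend on $p$ and is concave on $\{\BC:\|\BC\|_{\op}\leq1\}$. The function $\phi_{\ell}(t)=\E\psi_{\ell}(t\I)$ is concave on $[-1,1]$, and
\begin{equation}\label{eq:jensen}
\E\psi_{\ell}(\BC)\leq\phi_{\ell}(\Tr(\BC)/d).
\end{equation}
\end{lemma}

For a bundle of $m$ paths with values $\psi^{p,1}_{\ell},\cdots,\psi^{p,m}_{\ell}$, define its \emph{deviation} by
\[
D=\sup_{p=d\text{ or }p\geq2d}\ \sup_{\BS,\BS'\in\St(d,p)}\left|\sum_{j=1}^m\psi^{p,j}_{\ell}(\BS,\BS')-m\E\psi^p_{\ell}(\BS,\BS')\right|.
\]
We write ${\cal D}$ for the sum of the deviations of all bundles in the network.

\begin{lemma}[Uniform law of large numbers]\label{lem:dev}
Let $\sigma\leq\sigma_d$. Then $\E D\leq C_d\sqrt{m\log(2m)}$. For every $n\geq\max(m,2)$, we have $D\leq C_d\sqrt{m\log n}$ with probability at least $1-n^{-2}$.
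\end{lemma}

The next two propositions are the core of the argument.

\begin{proposition}[\bf Attraction and repulsion]\label{prop:slopes}
Let $0<\sigma\leq\sigma_d$, $L_{\sigma}=\lceil e^{7/\sigma^2}\rceil$ and $q_{\sigma}=\pi/L_{\sigma}$.
\begin{enumerate}[(i)]
\item If $q_{\sigma}\leq q\leq\pi/4$ and $a\in\partial\phi_2(\cos q)$, then $d/4\leq a\leq8d$.
\item If $-b\in\partial\phi_3(\cos2q_{\sigma})$, then $8d<b\leq2dL_{\sigma}$.
\item There are $q_*\in[q_{\sigma},\pi/4]$, $a\in\partial\phi_2(\cos q_*)$ and $-b\in\partial\phi_3(\cos2q_*)$ such that $a=2b\cos q_*$. In particular, $b\geq d/8$.
\end{enumerate}
\end{proposition}

\begin{proposition}[\bf Helical structure of relaxed solutions]\label{prop:helix}
Consider a network made of $J$ cells. Suppose its anchors carry integer heights $z$ with $z(v)-z(u)=z(w)-z(v)=1$ for every cell $(u,v,w)$. Let $0<q\leq\pi/4$ and $c=\cos q$, and suppose
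\[
a\in\partial\phi_2(c),\quad -b\in\partial\phi_3(\cos2q),\quad b>0,\quad |Ka-2cMb|\leq8d.
\]
Then for every $p\geq2d$, every global maximizer of~\eqref{def:BM} satisfies
\begin{equation}\label{eq:helix}
\sum_{\text{cells }(u,v,w)}\|\BS_u-2c\BS_v+\BS_w\|_F^2\leq\frac{2d}{Mb}\,(2{\cal D}+32dJ).
\end{equation}
\end{proposition}

\begin{proposition}[\bf Least squares does not twist]\label{prop:ls}
Let $0<\sigma\leq\sigma_d$. On a chain, every solution to~\eqref{def:P} satisfies
\[
\max_{0\leq k\leq L}\|\BR_k-\BR_0\|_F^2\leq16L{\cal D}/K.
\]
\end{proposition}

\begin{lemma}[Cliques]\label{lem:clique}
Let $\sigma\leq\sigma_d$. Consider the complete graph on $N\geq2$ nodes with a marked node $o$, and let $n\geq N$. With probability at least $1-n^{-2}-e^{-N}$, for every $p\geq d$, every global maximizer satisfies $\sum_i\|\BS_i-\BS_o\|_F^2\leq C_d\log n$.
\end{lemma}

We prove the theorems now and return to these statements afterwards. Three observations are used for the chains with cliques.

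First, a clique meets the chain in one node. The objective is invariant under the right action of $O(p)$, and this action is transitive on $\St(d,p)$. So optimal configurations of the chain and of the cliques can be glued together. It follows that every global maximizer restricts to a global maximizer on the chain and on each clique.

Second, we will always have $K\geq M$ and cliques of size at least $\sqrt n$, with $n$ large. By a union bound, with probability at least $1-3/n$,
\begin{equation}\label{eq:event}
{\cal D}\leq C_dL\sqrt{K\log n}\quad\text{and the conclusion of Lemma~\ref{lem:clique} holds on every clique.}
\end{equation}

Third, a stack of $n$ blocks from $\St(d,p)$ has operator norm at most $\sqrt n$. For two such stacks,
\begin{equation}\label{eq:gram}
\|\BS\BS^{\top}-\BS'\BS'^{\top}\|_F\leq2\sqrt n\,\|\BS-\BS'\|_F.
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{thm:zero}]
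Assume~\eqref{eq:event}. Here $n_0\leq5L^6$ and $n\sim L^7$, so the chain has $o(n)$ nodes. Proposition~\ref{prop:ls} gives
\[
\max_k\|\BR_k-\BR_0\|_F^2\leq C_dL^2\sqrt{\log n/K}=o(1).
\]
With Lemma~\ref{lem:clique} we get $\sum_i\|\BR_i-\BR_0\|_F^2=o(n)$. Then~\eqref{eq:gram} proves (a).

For (b), take $q_*,a,b$ from Proposition~\ref{prop:slopes}(iii). They do not depend on $L$. Put $c=\cos q_*<1$ and $\BE_k=\BS_{k-1}-2c\BS_k+\BS_{k+1}$. Since $K=M$, Proposition~\ref{prop:helix} applies with $z(k)=k$ and gives
\[
\sum_{k=1}^{L-1}\|\BE_k\|_F^2\leq C_dL\sqrt{\log n/M}=o(L).
\]
Summing the definition of $\BE_k$ yields
\begin{equation}\label{eq:sum}
(2-2c)\sum_{k=0}^L\BS_k=\sum_{k=1}^{L-1}\BE_k+\BS_1+\BS_{L-1}+(1-2c)(\BS_0+\BS_L).
\end{equation}
By Cauchy-Schwarz, $\|\sum_{k=0}^L\BS_k\|_F=o(L)$. The cliques have equal sizes and follow their anchors, so the sum over all nodes satisfies $\|\sum_i\BS_i\|_F=o(n)$. Finally, $\lag\widehat{\BX},\BG\BG^{\top}\rag=\|\sum_i\BS_i\|_F^2$.
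\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:wrong}]
Let $L=L_{\sigma}$, $q=\pi/L$ and $c=\cos q$. The hypothesis gives $n\geq e^{400/\sigma^2}\geq L^{50}$. In particular $n$ is as large as we like once $\sigma_d$ is small. Choose $a\in\partial\phi_2(c)$ and $-b\in\partial\phi_3(\cos2q)$, and set
\[
M=\lceil\sqrt n\,\rceil,\qquad K=\lceil2cMb/a\rceil.
\]
By Proposition~\ref{prop:slopes}, we have $M\leq K\leq17LM$ and $|Ka-2cMb|\leq a\leq8d$. Hence $K\geq2L$ and $n_0\leq40L^2M\leq n^{0.6}$.

Attach cliques at the anchors $0$ and $L$, with sizes differing by at most one, so that there are $n$ nodes in total. Put $s_i=1$ on the first clique and $s_i=-1$ on the second. Choose the remaining signs so that $|\sum_is_i|\leq1$.

Assume~\eqref{eq:event}, and let $\BS$ be a global maximizer with $p\geq2d$. Define $\BE_k$ as above, with the present $c$. Proposition~\ref{prop:helix} gives
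\[
\sum_{k=1}^{L-1}\|\BE_k\|_F^2\leq C_dL^{3/2}\sqrt{\log n/M}.
\]
The sequence $\sin(kq)$ solves the recurrence $x_{k-1}-2cx_k+x_{k+1}=0$ and vanishes at $k=0$ and $k=L$. Therefore
\[
\sum_{k=1}^{L-1}\sin(kq)\,\BE_k=\sin q\,(\BS_0+\BS_L).
\]
Since $\sin q\geq2/L$ and $L\leq n^{0.02}$, we obtain
\[
\|\BS_0+\BS_L\|_F^2\leq L^3\sum_k\|\BE_k\|_F^2\leq C_d\,n^{-0.16}\sqrt{\log n}\leq n^{-1/8}.
\]
Together with Lemma~\ref{lem:clique}, this gives
\[
\sum_i\|\BS_i-s_i\BS_0\|_F^2\leq4dn_0+C_d\log n+2n^{7/8}\leq3n^{7/8}.
\]
By~\eqref{eq:gram}, $\|\widehat{\BX}-\widetilde{\BG}\widetilde{\BG}^{\top}\|_F\leq2\sqrt3\,n^{15/16}\leq n^{0.95}$. This is (b).

For (a), Proposition~\ref{prop:ls} gives $\|\BR_L-\BR_0\|_F^2\leq C_dL^2\sqrt{\log n/K}\leq n^{-1/8}$. The same computation then applies with all signs equal to one.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:3d}]
Apply Proposition~\ref{prop:helix} with $z(x)=x_1+x_2+x_3$ and with $q_*,a,b$ from Proposition~\ref{prop:slopes}(iii). There are at most $3|\Lambda|$ cells. By Lemma~\ref{lem:dev}, the right side of~\eqref{eq:helix} has mean at most $C_d|\Lambda|\sqrt{\log M/M}$.

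Now add the identities~\eqref{eq:sum} over the $(m+1)^2$ lines parallel to the first axis. The boundary terms on each line have norm at most $4\sqrt d$. By Cauchy-Schwarz,
\[
(2-2c)^2\left\|\frac1{|\Lambda|}\sum_{x\in\Lambda}\BS_x\right\|_F^2\leq\frac2{|\Lambda|}\sum_{\text{cells}}\|\BS_u-2c\BS_v+\BS_w\|_F^2+\frac{32d}{m^2}.
\]
The number $c=\cos q_*<1$ depends only on $d$ and $\sigma$, which proves the claim.
\end{proof}

\subsection{The value of a path}

We use the following standard fact. For $\BB\in\RR^{d\times p}$, the maximum of $\lag\BB,\BT\rag$ over $\St(d,p)$ is $\|\BB\|_*$. If a subspace of dimension at least $d$ contains the rows of $\BB$, then some maximizer has its rows in that subspace. We also assume $\sigma\sqrt d\leq1$, so that
\[
\E\|\BW_s\|_*\leq d^{3/2},\qquad\E\|\BY_s\|_F\leq2\sqrt d,\qquad\E\|\BY_s\|_*\leq2d.
\]

\begin{proof}[\bf Proof of Lemma~\ref{lem:path}]
Two pairs $(\BS,\BS')$ with the same product $\BS\BS'^{\top}$ differ by an element of $O(p)$. So for fixed $p$ the value depends only on this product. For $p\geq2d$, every contraction is such a product.

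Let $V\subseteq\RR^p$ be a subspace of dimension $2d$ containing the rows of $\BS$ and $\BS'$. To prove independence of $p$, we show that the inner blocks can be chosen with rows in $V$. For $\ell=2$ this follows from the fact above, and
\begin{equation}\label{eq:psi2}
\psi_2^p(\BS,\BS')=\|\BY_1^{\top}\BS+\BY_2\BS'\|_*.
\end{equation}
For $\ell=3$, maximizing over $\BT_2$ leaves
\begin{equation}\label{eq:psi3}
\lag\BY_1^{\top}\BS,\BT_1\rag+\|\BY_2^{\top}\BT_1+\BY_3\BS'\|_*.
\end{equation}
Let $V_0$ be the row space of $\BS'$. Write $\BT_1=\BT_1\BS'^{\top}\BS'+\BH\BU$, where $\BH\succeq0$ and $\BU\in\St(d,p)$ has its rows in $V_0^{\perp}$. Replacing $\BU$ by any other such matrix keeps $\BT_1$ feasible and preserves the second term of~\eqref{eq:psi3}. The first term depends on $\BU$ through $\lag\BH\BY_1^{\top}\BS,\BU\rag$. This is maximized by some $\BU$ with rows in the $d$-dimensional space $V\cap V_0^{\perp}$. Then $\BT_1$ has its rows in $V$, and $\BT_2$ can be chosen there too.

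Given two feasible configurations $(\BT_s)$ and $(\BT'_s)$, the blocks $[\sqrt{\lambda}\,\BT_s,\sqrt{1-\lambda}\,\BT'_s]$ are feasible in a higher dimension. They realize the convex combination of the values and of the end products. This proves concavity.

Finally, the law of the $\BY_s$ is invariant under simultaneous conjugation by $\BQ\in O(d)$. Thus $\E\psi_{\ell}(\BQ\BC\BQ^{\top})=\E\psi_{\ell}(\BC)$. The Haar average of $\BQ\BC\BQ^{\top}$ is $(\Tr(\BC)/d)\I$, and Jensen's inequality gives~\eqref{eq:jensen}.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:dev}]
By Lemma~\ref{lem:path} and invariance, it suffices to take $p\in\{d,2d\}$ and to fix $\BS'$. Since $\|\BT_{s-1}\BT_s^{\top}\|_F\leq\sqrt d$, the sum of the $m$ values is $\sqrt{3dm}$-Lipschitz in the Gaussian entries. By Gaussian concentration~\cite{V18}, its centered version is subgaussian with variance proxy $3dm$ for each $\BS$.

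Take a $1/m$-net of $\St(d,p)$ in Frobenius norm with at most $(3m\sqrt d)^{2d^2}$ points. The expected maximum of the absolute centered sum over the net is at most $C_d\sqrt{m\log(2m)}$. Changing $\BS$ by $1/m$ changes the value of a path by at most $\|\BY_1\|_F/m$. So passing from the net to all $\BS$ adds at most $4\sqrt d$ in expectation. This bounds $\E D$. The deviation $D$ is itself $\sqrt{3dm}$-Lipschitz in the Gaussian entries, and concentration gives the tail bound.
\end{proof}

We record one more estimate. Without noise, the sum in~\eqref{def:psi} equals
\begin{equation}\label{eq:clean}
\ell d-\frac12\sum_{s=1}^{\ell}\|\BT_{s-1}-\BT_s\|_F^2\leq\ell d-\frac1{2\ell}\|\BT_0-\BT_{\ell}\|_F^2.
\end{equation}
Adding the noise, and using the constant configuration for the lower bound, we get
\begin{equation}\label{eq:crude}
\phi_{\ell}(1)\geq\ell d,\qquad\phi_{\ell}(t)\leq\ell d-\frac d{\ell}(1-t)+\ell\sigma d^{3/2}.
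\end{equation}

\subsection{Proof of Proposition~\ref{prop:slopes}}

We start with the repulsion. It comes from an event of tiny probability, but it is of first order in the angle.

\begin{lemma}\label{lem:rep}
Let $0<\sigma\leq\sigma_d$ and $\gamma=e^{-3/\sigma^2}$. For $0\leq\theta\leq1$,
\[
\gamma\theta-d\theta^2\leq\phi_3(\cos\theta)-\phi_3(1)\leq2d\theta.
\]
\end{lemma}

\begin{proof}
Work with $p=2d$, and put $\BS(\theta)=[\cos\theta\,\I,\sin\theta\,\I]$. Then $\psi_3(\cos\theta\,\I)=\psi_3^{2d}(\BS(\theta),\BS(0))$. The upper bound follows from $\|\BS(\theta)-\BS(0)\|_F\leq\sqrt d\,\theta$ and $\E\|\BY_1\|_F\leq2\sqrt d$.

{\bf Step One: a bent path gains from a twist.}
Let $\BT_1=[\BU,\BU']$ and $\BT_2$ be optimal when both ends equal $\BS(0)$. Multiply the last $d$ columns of $\BT_1$ and $\BT_2$ on the right by $\BQ\in O(d)$. This does not change the value. Now move the first end to $\BS(\theta)$. The value changes by
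\[
(\cos\theta-1)\Tr(\BY_1\BU)+\sin\theta\,\Tr(\BY_1\BU'\BQ).
\]
Choosing the best $\BQ$, we find
\begin{equation}\label{eq:gain}
\psi_3(\cos\theta\,\I)-\psi_3(\I)\geq\sin\theta\,\|\BY_1\BU'\|_*-\frac{\theta^2}2\|\BY_1\|_*.
\end{equation}

{\bf Step Two: a frustrated path is bent.}
Let $\BJ=\diag(-1,1,\cdots,1)$. Let $\Omega$ be the event that $\BY_1,\BY_2,\BY_3$ are within Frobenius distance $1/(50\sqrt d)$ of $\I,\BJ,\I$, respectively. Let $g(\BT_1,\BT_2)$ be the objective for the data $(\I,\BJ,\I)$, with both ends equal to $\BS(0)$. On $\Omega$ it differs from the true objective by at most $0.06$ everywhere.

Replace the first row of $\BS(0)$ by $\frac12e_1+\frac{\sqrt3}2e_{d+1}$ to get $\BT_1$, and by $\frac12e_1-\frac{\sqrt3}2e_{d+1}$ to get $\BT_2$. This configuration has $g=3d-3/2$. Hence on $\Omega$ the true maximizer has $g\geq3d-1.62$.

On the other hand, suppose $\BT_1=[\widetilde{\BU},0]$ with $\widetilde{\BU}\in O(d)$. Then a best $\BT_2$ for $g$ has the form $[\widetilde{\BV},0]$ with $\widetilde{\BV}\in O(d)$, and
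\[
g=\Tr(\widetilde{\BU})+\Tr(\BJ\widetilde{\BU}\widetilde{\BV}^{\top})+\Tr(\widetilde{\BV}).
\]
The determinants of these three orthogonal matrices have product $-1$. One of them therefore has the eigenvalue $-1$, and so $g\leq3d-2$.

A general $\BT_1=[\BU,\BU']$ is within $\sqrt2\,\|\BU'\|_F$ of a block of this form. Indeed, take $\widetilde{\BU}$ to be the polar factor of $\BU$, and use $(1-x)^2\leq1-x^2$ for the singular values $x\in[0,1]$ of $\BU$. Since $g$ is $2\sqrt d$-Lipschitz in $\BT_1$, the true maximizer on $\Omega$ satisfies $2\sqrt{2d}\,\|\BU'\|_F\geq0.38$. It follows that
\[
\|\BY_1\BU'\|_*\geq0.98\,\|\BU'\|_F\geq\frac1{9\sqrt d}\quad\text{on }\Omega.
\]

{\bf Step Three: the probability of frustration.}
For a standard Gaussian vector $\xi$ and a symmetric set $B$, we have $\PP(\xi+h\in B)\geq e^{-\|h\|^2/2}\PP(\xi\in B)$. This follows by averaging the densities at $x$ and $-x$. Since $\|\I-\BJ\|_F=2$, it gives $\PP(\Omega)\geq\frac12e^{-2/\sigma^2}$ for small $\sigma$. Taking expectations in~\eqref{eq:gain},
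\[
\phi_3(\cos\theta)-\phi_3(1)\geq\frac{e^{-2/\sigma^2}}{18\sqrt d}\sin\theta-d\theta^2\geq\gamma\theta-d\theta^2.\qedhere
\]
\end{proof}

Next we show that paths of length two attract at the angle $q_{\sigma}$. The only danger is that the matrix in~\eqref{eq:psi2} is nearly singular, and this costs only a logarithm of the angle.

\begin{lemma}\label{lem:att}
For $0<\sigma\leq\sigma_d$, we have $\phi_2(1)-\phi_2(\cos q_{\sigma})\geq\frac d4(1-\cos q_{\sigma})$.
\end{lemma}

\begin{proof}
Let $\alpha=q_{\sigma}/2$, so that $e^{-8/\sigma^2}\leq\alpha\leq2e^{-7/\sigma^2}$. Apply~\eqref{eq:psi2} with the two ends $[\cos\alpha\,\I,\pm\sin\alpha\,\I]$. The matrices $\BP=\BY_1^{\top}+\BY_2$ and $\BQ=\BY_1^{\top}-\BY_2$ are independent. They have means $2\I$ and $0$, and their entries are independent with variance $2\sigma^2$. We have
\[
\phi_2(\cos2\alpha)=\E\Tr(\BH^{1/2}),\qquad\BH=\cos^2\alpha\,\BP\BP^{\top}+\sin^2\alpha\,\BQ\BQ^{\top},\qquad\phi_2(1)=\E\|\BP\|_*.
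\]
For any $\BB\succ0$, expanding $\|\BB^{1/2}-\BB^{-1/2}\BH^{1/2}\|_F^2\geq0$ gives $\Tr(\BH^{1/2})\leq\frac12\Tr(\BB+\BB^{-1}\BH)$. Choose $\BB=\cos\alpha\,(\BP\BP^{\top})^{1/2}+\alpha^3\I$, and use $\E\BQ\BQ^{\top}=2\sigma^2d\,\I$. With $s$ the smallest singular value of $\BP$, this yields
\begin{equation}\label{eq:att}
\phi_2(\cos2\alpha)\leq\cos\alpha\,\phi_2(1)+\frac d2\alpha^3+\sigma^2d^2\alpha^2\,\E\frac2{s+2\alpha^3}.
\end{equation}

We claim that
\begin{equation}\label{eq:ball}
\PP(s\leq x)\leq\rho x\quad\text{for }0\leq x\leq1,\qquad\rho=2^{d^2/2}d^{3/2}\sigma^{-1}e^{-1/(8\sigma^2)}.
\end{equation}
Let $\BP'$ have mean $2\I$ and independent Gaussian entries of variance $4\sigma^2$. A matrix with a singular value at most $1$ is at Frobenius distance at least $1$ from $2\I$. At such a matrix, the density of $\BP$ is at most $2^{d^2/2}e^{-1/(8\sigma^2)}$ times that of $\BP'$. If $\BP'$ has a singular value at most $x$, then some row of $\BP'$ lies within $\sqrt d\,x$ of the span of the other rows. Conditionally on those rows, this has probability at most $\sqrt d\,x/\sigma$. A union bound over the rows proves~\eqref{eq:ball}.

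Consequently, for small $\sigma$,
\[
\E\frac2{s+2\alpha^3}=\int_0^{\infty}\frac{2\,\PP(s\leq x)}{(x+2\alpha^3)^2}\,dx\leq2+2\rho\log\left(1+\frac1{2\alpha^3}\right)\leq2+\frac{50\rho}{\sigma^2}\leq4.
\]
Insert this and $\phi_2(1)\geq2d$ into~\eqref{eq:att}. For small $\sigma$ we obtain
\[
\phi_2(1)-\phi_2(\cos2\alpha)\geq2d(1-\cos\alpha)-\frac d2\alpha^3-4\sigma^2d^2\alpha^2\geq\frac d2\alpha^2\geq\frac d4(1-\cos2\alpha).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:slopes}]
(i) By concavity, a supergradient at $\cos q\leq\cos q_{\sigma}$ is at least the slope of the chord over $[\cos q_{\sigma},1]$. Lemma~\ref{lem:att} then gives $a\geq d/4$. Also $0\leq\phi_2\leq4d$ by~\eqref{eq:psi2}. Hence $a\cos q\leq\phi_2(\cos q)-\phi_2(0)\leq4d$, and so $a\leq8d$.

(ii) Write $q=q_{\sigma}$ and $\theta=16dq/\gamma$. Since $\gamma^2/q\geq e^{1/\sigma^2}/\pi$, for small $\sigma$ we have $2q<\theta\leq\gamma/(2d)$. By the supergradient inequality and Lemma~\ref{lem:rep},
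\[
b\,(\cos2q-\cos\theta)\geq\phi_3(\cos\theta)-\phi_3(\cos2q)\geq\frac{\gamma\theta}2-4dq=\frac{\gamma\theta}4.
\]
As $0<\cos2q-\cos\theta\leq\theta^2/2$, this gives $b\geq\gamma/(2\theta)=\gamma^2/(32dq)>8d$. In the other direction,
\[
b\,(1-\cos2q)\leq\phi_3(\cos2q)-\phi_3(1)\leq4dq.
\]
Since $1-\cos2q\geq q^2$, we get $b\leq4d/q\leq2dL_{\sigma}$.

(iii) For $q\in[q_{\sigma},\pi/4]$, consider the compact interval
\[
\Gamma(q)=\partial\phi_2(\cos q)+2\cos q\ \partial\phi_3(\cos2q).
\]
The arguments stay in a compact subset of $(-1,1)$, so $\Gamma$ is bounded and has a closed graph. By (i) and (ii), $\Gamma(q_{\sigma})\subset(-\infty,0)$. By~\eqref{eq:crude}, every element of $\partial\phi_3(0)$ is at least
\[
\phi_3(1)-\phi_3(0)\geq d/3-3\sigma d^{3/2}>0.
\]
With (i), this shows $\Gamma(\pi/4)\subset(0,\infty)$.

The set of $q$ for which $\Gamma(q)$ meets $(-\infty,0]$, and the set for which it meets $[0,\infty)$, are closed and nonempty. They cover $[q_{\sigma},\pi/4]$, so they have a common point $q_*$. Then $0\in\Gamma(q_*)$, as required.
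\end{proof}

\subsection{Proof of Proposition~\ref{prop:helix}}

\begin{proof}[\bf Proof of Proposition~\ref{prop:helix}]
Let $\Psi(\BS)$ be the objective as a function of the anchor blocks, after maximizing over all inner nodes. It is the sum of the values of all paths. Let $\overline{\Psi}=\E\Psi$. Then $|\Psi-\overline{\Psi}|\leq{\cal D}$ everywhere.

We compare a global maximizer $\BS$ with the helix
\[
\BH_u=[\cos(qz(u))\,\I,\ \sin(qz(u))\,\I,\ 0]\in\St(d,p).
\]
Since $\Psi(\BS)\geq\Psi(\BH)$, we have
\begin{equation}\label{eq:compare}
\overline{\Psi}(\BH)-\overline{\Psi}(\BS)\leq2{\cal D}.
\end{equation}

Fix a cell $(u,v,w)$. Its contribution to $\overline{\Psi}(\BH)$ is $2K\phi_2(c)+M\phi_3(\cos2q)$. Put
\[
t_{xy}=\frac1d\Tr(\BS_x\BS_y^{\top}),\qquad\tau=t_{uv}+t_{vw}-2c,
\]
and note that $|\tau|\leq4$. By~\eqref{eq:jensen} and the supergradient inequalities, the contribution of the cell to $\overline{\Psi}(\BS)-\overline{\Psi}(\BH)$ is at most
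\begin{equation}\label{eq:cell}
Ka\,\tau-Mb\,(t_{uw}-\cos2q).
\end{equation}
Expanding the square and using $\cos2q=2c^2-1$ gives
\[
\frac1d\|\BS_u-2c\BS_v+\BS_w\|_F^2=2(t_{uw}-\cos2q)-4c\tau.
\]
Hence~\eqref{eq:cell} equals
\[
-\frac{Mb}{2d}\|\BS_u-2c\BS_v+\BS_w\|_F^2+(Ka-2cMb)\,\tau,
\]
and the last term is at most $32d$. Summing over the cells and applying~\eqref{eq:compare} proves~\eqref{eq:helix}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ls} and Lemma~\ref{lem:clique}}

For $p=d$ a frustrated path has no extra dimension to bend into, and the first order gain in~\eqref{eq:gain} is absent.

\begin{proof}[\bf Proof of Proposition~\ref{prop:ls}]
We first show that for $\sigma\leq\sigma_d$, $\ell\in\{2,3\}$ and $\BR,\BR'\in O(d)$,
\begin{equation}\label{eq:pop}
\E\psi^d_{\ell}(\BR,\BR')\leq\E\psi^d_{\ell}(\I,\I)-\frac1{4\ell}\|\BR-\BR'\|_F^2.
\end{equation}
By invariance we may take $\BR'=\I$. Let $h(\BY_1,\cdots,\BY_{\ell})$ be the value $\psi_{\ell}^d(\I,\I)$ as a function of the data. For $\BB\in\RR^{d\times d}$, define
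\[
h_{\sigma}(\BB)=\E h(\BB+\sigma\BW_1,\I+\sigma\BW_2,\cdots,\I+\sigma\BW_{\ell}).
\]
We have $\psi^d_{\ell}(\BR,\I)=h(\BR^{\top}\BY_1,\BY_2,\cdots,\BY_{\ell})$, and $\BR^{\top}\BW_1$ is again standard Gaussian. Thus $\E\psi_{\ell}^d(\BR,\I)=h_{\sigma}(\BR^{\top})$. For $\sigma=0$, the bound~\eqref{eq:clean} gives
\begin{equation}\label{eq:h0}
h_0(\BQ)\leq h_0(\I)-\frac1{2\ell}\|\BQ-\I\|_F^2,\qquad\BQ\in O(d).
\end{equation}

The function $h$ is Lipschitz. At the data $(\I,\cdots,\I)$, formula~\eqref{eq:clean} shows that the maximizer on the compact manifold $O(d)^{\ell-1}$ is unique and nondegenerate. By the implicit function theorem, $h$ is smooth near these data. Gaussian smoothing of a Lipschitz function converges uniformly, and its derivatives converge locally uniformly where the function is smooth. So, as $\sigma\to0$, the difference $r_{\sigma}=h_{\sigma}-h_0$ tends to zero uniformly, and in $C^2$ on a fixed ball around $\I$.

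Moreover $r_{\sigma}$ is invariant under conjugation by $O(d)$. Its gradient at $\I$ is therefore $\kappa_{\sigma}\I$, with $\kappa_{\sigma}\to0$. For orthogonal $\BQ$ we have $\lag\I,\BQ-\I\rag=-\frac12\|\BQ-\I\|_F^2$. Taylor's formula inside the ball and uniform convergence outside it now give
\[
|r_{\sigma}(\BQ)-r_{\sigma}(\I)|\leq o(1)\,\|\BQ-\I\|_F^2\quad\text{uniformly in }\BQ\in O(d).
\]
Together with~\eqref{eq:h0}, this proves~\eqref{eq:pop}.

Now compare a solution to~\eqref{def:P} with the configuration in which every anchor equals $\I$. As in~\eqref{eq:compare}, the mean objective of the latter exceeds that of the former by at most $2{\cal D}$. By~\eqref{eq:pop}, every bundle contributes a nonnegative amount to this difference. Keeping one bundle for each pair of consecutive anchors, we get
\[
\frac K8\sum_{k=0}^{L-1}\|\BR_k-\BR_{k+1}\|_F^2\leq2{\cal D}.
\]
The claim follows by Cauchy-Schwarz.
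\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:clique}]
Let $\BDelta$ be the symmetric $Nd\times Nd$ matrix with off-diagonal blocks $\sigma\BW_{ij}$ and zero diagonal blocks. By standard Gaussian bounds~\cite{V18}, with probability at least $1-n^{-2}-e^{-N}$,
\[
\|\BDelta\|_{\op}\leq C_d\sqrt N,\qquad\Big\|\sum_{j\neq o}\BW_{oj}\Big\|_F\leq C_d\sqrt{N\log n}.
\]
We use the deterministic proximity estimate of Ling~\cite[Section 5]{L20}, which is valid for every $p\geq d$. It states that for each global maximizer on the complete graph there is a $\BQ\in\St(d,p)$ with
\[
\Big(\sum_i\|\BS_i-\BQ\|_F^2\Big)^{1/2}\leq4\sqrt{\frac dN}\,\|\BDelta\|_{\op}.
\]
On our event the right side is at most $C_d$.

It remains to control the marked node. Write $\sum_{j\neq o}\BA_{oj}\BS_j=(N-1)\BQ+\BE$, where
\[
\BE=\sum_{j\neq o}(\BS_j-\BQ)+\sigma\sum_{j\neq o}\BW_{oj}(\BS_j-\BQ)+\sigma\sum_{j\neq o}\BW_{oj}\BQ.
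\]
The bounds above give $\|\BE\|_F\leq C_d\sqrt{N\log n}$. Replacing $\BS_o$ by $\BQ$ cannot increase the objective, so
\[
\frac{N-1}2\|\BS_o-\BQ\|_F^2\leq\lag\BE,\BS_o-\BQ\rag.
\]
Hence $\|\BS_o-\BQ\|_F^2\leq C_d\log n/N$, and the triangle inequality finishes the proof.
\end{proof}

\end{document}
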